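\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}

\begin{document}
\title{A short proof of the rigidity of quadratic Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a large prime and let $c>1/4$. Mangerel proved that a $\pm1$-valued multiplicative function agrees with a real character modulo $N$ at almost all $n<N$, provided that its exponential sums transform approximately like Gauss sums under dilation by the primes $p\le N^c$. We give a short counting proof, which needs no mean value theorem for multiplicative functions and gives bounds of the optimal order. Beyond the estimates of Chebyshev and Mertens, it uses only the fundamental lemma of the sieve and Burgess' bound for the least primitive root. An appendix dispenses with Burgess' bound as well, and covers every $c>0$.
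\end{abstract}
\maketitle

\section{Introduction and main results}
Let $N$ be a large prime, let $G:=(\mb{Z}/N\mb{Z})^\times$, and let $\chi$ be the quadratic character of $G$. To an arithmetic function $f$ we attach the sums
$$
S_f(a):=\sum_{1\le n<N}f(n)e(an/N),\qquad\text{where } e(t):=e^{2\pi it}.
$$
When $f=\chi$ these are Gauss sums, and $S_\chi(ap)=\chi(p)S_\chi(a)$ for every prime $p$. Mangerel \cite[Thm.~1.1]{Man} showed that even a mean square version of this identity, assumed only for small primes, forces a $\pm1$-valued multiplicative function to be close to a real character. The purpose of this note is to give a simpler proof of that theorem, in the following sharper form.

\begin{thm}\label{thm:main}
Let $c>1/4$, let $N$ be a prime that is large in terms of $c$, and let $M\ge1$. Suppose that a multiplicative function $f:\mb{N}\to\{-1,+1\}$ and signs $g(p)\in\{-1,+1\}$ satisfy
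\begin{equation}\label{eq:hyp}
\frac1N\sum_{a \bmod N}|S_f(ap)-g(p)S_f(a)|^2\le\frac NM
\end{equation}
for all primes $p\le N^c$. Then, for some real character $\psi$ modulo $N$,
\begin{equation}\label{eq:ints}
|\{n<N: f(n)\ne\psi(n)\}|\ll\frac NM .
\end{equation}
If $M\ge M_0$ then in addition
\begin{equation}\label{eq:primes}
\sum_{\substack{p<N\\ f(p)\ne\psi(p)}}\frac1p\ll\frac1M,
\end{equation}
and $g(p)=\psi(p)$ for every prime $p\le N^c$ other than $N$. Both $M_0$ and the implied constants are absolute.
\end{thm}

In \cite{Man} the bounds in \eqref{eq:ints} and \eqref{eq:primes} are $N/\sqrt M$ and $1/\min\{M^{1/4},\sqrt{\log N}\}$, respectively.\footnote{The first conclusion of \cite[Thm.~1.1]{Man} is printed with $\chi$ in place of $\psi$. The example $f\equiv1$ shows that $\psi$ is meant.} The last claim made there, that $f(p)=\psi(p)$ implies $g(p)=f(p)$, is contained in ours.

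\subsection{An extension to smaller primes}
With one further argument the method applies to any positive exponent.

\begin{thm}\label{thm:ext}
Let $0<c<1$, and let $\mc{A}$ be a set of primes $p\le N^c$ with $\sum_{p\in\mc{A},\,p>N^{c/2}}1/p\ge1/2$. Then Theorem \ref{thm:main} remains true for this $c$ if \eqref{eq:hyp} is assumed, and $g(p)=\psi(p)$ is asserted, only for $p\in\mc{A}$. Here $M_0$ and the implied constants may depend on $c$.
\end{thm}

This contains \cite[Thm.~1.3(b)]{Man}, without the zero-free region assumed there. (That region would also be supplied by the recently announced quasi-Riemann hypothesis \cite{QRH}, which we do not use.) Theorem \ref{thm:ext} is proved in the appendix, and is not needed for Theorem \ref{thm:main}.

\subsection{Remarks on the proof and on earlier work}
\begin{rem}
The proof in \cite{Man} has three parts, and we replace each of them by a direct count.

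First, following Walker \cite{Wal}, every class in $G$ is written there as a product of boundedly many small primes. This uses high moments of sieve-weighted character sums, Walker's theorem that small primes do not lie in a proper coset, and a lemma of Freiman. We keep the plan of passing from positive density to a covering, but we sieve the \emph{product} rather than its factors. The product exceeds $N^2$, so it can be sieved within a single residue class, and no characters appear. Ramar\'e and Walker \cite{RW} use the Brun--Titchmarsh inequality in the same way for primes exceeding the modulus. The covering then follows from the folklore argument of packing balls along a shortest path.

Second, the character is found in \cite{Man} by determining the size and phase of a typical $S_f(a)$. We instead remove the exponential sums at the outset and take a majority vote, as is customary in linearity testing. The use of squares to cancel the signs $g(p)$ comes from \cite[Prop.~2.9]{Man}.

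Third, one must exclude the possibility that $f$ is close to $-\psi$, and pass from integers to primes. For this, \cite{Man} invokes theorems of Granville--Soundararajan \cite{GS}, Hall--Tenenbaum \cite{HT} and Matom\"aki--Shao \cite{MS}. All three are replaced by Proposition \ref{prop:signs}, whose short proof is the main point of this note. For completely multiplicative functions, the first bound in that proposition was conjectured by Heath-Brown and proved by Hall \cite{Hall}, and the best constant was found in \cite{GS}. Our proof starts from the union bound in Vinogradov's classical treatment of the least non-residue.
\end{rem}

\begin{rem}
The orders of magnitude in \eqref{eq:ints} and \eqref{eq:primes} are attained. Let $c<1$ and $16M<N$, and pick a prime $\ell\in(8M,16M]$. Let $f$ be completely multiplicative, equal to $-\chi(\ell)$ at $\ell$ and to $\chi$ at the other primes below $N$. By the identity in \eqref{eq:parseval} below, \eqref{eq:hyp} holds with $g=\chi$, whereas $f(n)\neq\chi(n)$ for $\asymp N/\ell$ integers $n<N$.
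\end{rem}

\section{From small primes to squares $\pmod N$}
The letter $p$ always denotes a prime and $q$ a prime power. A positive integer is \emph{$w$-rough} if it has no prime factor $p\le w$. We use Mertens' theorem in the form
\begin{equation}\label{eq:mertens}
\sum_{u\le q\le v}\frac1q=\log\frac{\log v}{\log u}+O\left(\frac1{\log u}\right)\qquad(2\le u\le v),
\end{equation}
which also holds with the sum restricted to primes. The goal of this section is the following result, in which multiplicativity plays no role.

\begin{prop}\label{prop:cosets}
Let $0<\gamma<1$ and let $N$ be a prime that is large in terms of $\gamma$. Let $\mc{A}$ be a set of primes other than $N$ such that
\begin{equation}\label{eq:mass}
\sum_{\substack{p\in\mc{A}\\ N^{\gamma/2}<p\le N^\gamma}}\frac1p\ge\frac12,
\end{equation}
and let $H$ be the subgroup of $G$ that it generates. If \eqref{eq:hyp} holds for all $p\in\mc{A}$, then there is a function $\Phi:G\to\{-1,+1\}$, constant on each coset of $L:=\{b^2:b\in H\}$, for which
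$$
|\{n<N:f(n)\ne\Phi(n)\}|\ll_\gamma N/M.
$$
\end{prop}

\subsection{Products of small primes}
We need only a crude form of the fundamental lemma of the sieve.

\begin{lem}\label{lem:sieve}
There is an absolute constant $s\ge2$ with the following property. Let $w\ge2$, $R\ge1$ and $X\ge Rw^s$, and let $\mc{B}\subset\mb{N}$ be finite. Suppose that for each $d\mid\prod_{p\le w}p$, the number of multiples of $d$ in $\mc{B}$ is within $R$ of $X/d$. Then $\mc{B}$ contains $\asymp X/\log w$ integers that are $w$-rough.
\end{lem}

\begin{proof}
By \cite[Lem.~6.3]{IK} with level $w^{s/2}$, the count is
$$
(1+O(e^{-s/2}))X\prod_{p\le w}(1-1/p)+O(Rw^{s/2}).
$$
The product is $\asymp1/\log w$ and $Rw^{s/2}\le Xw^{-s/2}$, so any large $s$ will do.
\end{proof}

In particular,
\begin{equation}\label{eq:rough}
|\{n\le X: n\text{ is $w$-rough}\}|\gg X/\log w\qquad(X\ge2w\ge4).
\end{equation}
Indeed, the lemma applies if $X\ge w^s$, and otherwise Chebyshev's bound provides $\gg X/\log X\gg X/\log w$ primes in $(X/2,X]$.

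\begin{lem}\label{lem:words}
Let $\mc{A}$ and $H$ be as in Proposition \ref{prop:cosets}. Then $|H|\gg_\gamma N$, and every element of $H$ is a product of $O_\gamma(1)$ factors $p^{\pm1}$ with $p\in\mc{A}$.
\end{lem}

\begin{proof}
Put $k:=\lceil4/\gamma\rceil$ and $w:=N^{\gamma/s}$. Let $b\in G$ and $t\ge N^2$. By Lemma \ref{lem:sieve} with $X=t/N$ and $R=1$, the class $b$ contains $\ll_\gamma t/(N\log N)$ integers $n\le t$ that are $w$-rough. Partial summation gives
\begin{equation}\label{eq:class}
\sum_{\substack{N^2<n\le N^k,\ n\equiv b\ (\mathrm{mod}\ N)\\ n\text{ is $w$-rough}}}\frac1n\ll_\gamma\frac1N.
\end{equation}
Let $B$ be the ball of radius $k$ about $1$ in the Cayley graph of $H$ with generators $p^{\pm1}$, $p\in\mc{A}$. A product of $k$ primes from the sum \eqref{eq:mass} is $w$-rough, lies in $(N^2,N^k]$, and has its class in $B$. Raise \eqref{eq:mass} to the $k$th power. Each product occurs at most $k!$ times, so \eqref{eq:class} yields $2^{-k}\ll_\gamma k!\,|B|/N$. Thus $|H|\ge|B|\gg_\gamma N$.

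Now consider a shortest path from $1$ to a given element of $H$, of length $\ell$, say. The balls of radius $k$ about every $(2k+1)$th vertex of the path are disjoint translates of $B$. Hence $\ell\le(2k+1)N/|B|\ll_\gamma1$.
\end{proof}

\subsection{A majority vote}
\begin{proof}[Proof of Proposition \ref{prop:cosets}]
Define $F:G\to\{-1,+1\}$ by $F(n\bmod N):=f(n)$ for $1\le n<N$. For $p\in\mc{A}$ we have
$$
S_f(ap)-g(p)S_f(a)=\sum_{n\in G}\bigl(F(n)-g(p)F(pn)\bigr)e(apn/N),
$$
so Parseval's identity turns \eqref{eq:hyp} into
\begin{equation}\label{eq:parseval}
|\{n\in G:F(pn)\ne g(p)F(n)\}|=\frac1{4N}\sum_{a\bmod N}|S_f(ap)-g(p)S_f(a)|^2\le\frac N{4M}.
\end{equation}
Set $\Delta(b):=|\{n\in G:F(b^2n)\ne F(n)\}|$. Since $g(p)^2=1$, two applications of \eqref{eq:parseval} give $\Delta(p)\le N/(2M)$. Moreover $\Delta(b^{-1})=\Delta(b)$ and $\Delta(ab)\le\Delta(a)+\Delta(b)$. By Lemma \ref{lem:words}, therefore, $\Delta(b)\ll_\gamma N/M$ for every $b\in H$.

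On each coset of $L$, let $\Phi$ be the more frequent value of $F$, breaking ties arbitrarily. As $b$ runs over $H$, the element $b^2n$ covers $nL$ uniformly. So if $F(n)\ne\Phi(n)$, then $F(b^2n)\ne F(n)$ for at least half of all $b\in H$. Consequently
\[
|\{n\in G:F(n)\ne\Phi(n)\}|\le\frac2{|H|}\sum_{b\in H}\Delta(b)\ll_\gamma\frac NM.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
All implied constants in this section are absolute.

\subsection{Counting the two signs of a multiplicative function}\label{sec:signs}
\begin{prop}\label{prop:signs}
Let $x$ exceed a suitable absolute constant. Then every multiplicative $h:\mb{N}\to\{-1,+1\}$ satisfies
\begin{align*}
|\{n\le x:h(n)=+1\}|&\gg x,\\
|\{n\le x:h(n)=-1\}|&\gg x\min\Bigl\{1,\sum_{p\le x,\ h(p)=-1}\frac1p\Bigr\}.
\end{align*}
\end{prop}

If $h(q)=-1$ for few prime powers $q$, a union bound suffices. If not, we stop at the first scale where such $q$ become noticeable. Both signs are common at that scale, and multiplication by rough numbers carries this up to $x$.

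Given a set $\mc{Q}$ of prime powers, put $\beta(t):=\sum_{q\in\mc{Q},\,q\le t}1/q$. Call a positive integer \emph{free} if no element of $\mc{Q}$ divides it, and \emph{marked} if it equals $qm$ with $q\in\mc{Q}$, $m$ free and $(q,m)=1$. Let $U(t)$ and $V(t)$ count the free and the marked integers up to $t$. Each $q$ has at most $\lfloor t\rfloor/q$ multiples up to $t$, so
\begin{equation}\label{eq:union}
U(t)\ge(1-\beta(t))\lfloor t\rfloor.
\end{equation}

\begin{lem}\label{lem:scale}
(a) If $t\ge1$ and $\beta(t)\le0.9$, then
$$
U(t)\ge\frac t{20},\qquad V(t)\ge\frac t{20}\sum_{p\in\mc{Q},\ p\le t}\frac1p.
$$
(b) If $\beta(Z)\ge0.1$, then there is a $z\in[2,Z]$ such that $U(t)\gg t$ and $V(t)\gg t$ for all $z\le t\le z^{1.1}$.
\end{lem}

\begin{proof}
(a) The first bound follows from \eqref{eq:union}. If $p\in\mc{Q}$ and $m$ is free, then $pm$ is marked, and $p$ is the only prime of $\mc{Q}$ dividing it. These products are therefore distinct, and $V(t)\ge\sum_{p\in\mc{Q},\,p\le t}U(t/p)$. Now apply the first bound at $t/p$.

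(b) Let $C$ be a large absolute constant. If the least element of $\mc{Q}$ is at most $C$, take it to be $z$. Then $1$ is free, $z$ is marked and $t\le C^{1.1}$, so the claim is trivial.

Otherwise, let $z$ be least with $\beta(z)\ge0.1$, so that $C<z\le Z$. By minimality and \eqref{eq:mertens},
$$
\beta(z^{1.1})\le0.1+\log1.1+O(1/\log C)\le0.9.
$$
The powers $p^j>C$ with $j\ge2$ have reciprocal sum at most $0.05$, so primes contribute at least $0.05$ to $\beta(z)$. The claim now follows from (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signs}]
Take $\mc{Q}:=\{q:h(q)=-1\}$, so that $h$ is $+1$ on free integers and $-1$ on marked ones. If $\beta(x^{0.45})<0.1$, then $\beta(x)\le0.9$ by \eqref{eq:mertens}, because $\log(1/0.45)<0.8$. In this case Lemma \ref{lem:scale}(a) gives both bounds.

Otherwise, Lemma \ref{lem:scale}(b) supplies a $z\le x^{0.45}$. Put $y:=z^{1.1}\le x^{0.495}$, and fix either sign $\sigma$. For each $y$-rough $b\le x/z$ the number $\min\{y,x/b\}$ lies in $[z,y]$, so a positive proportion of the integers $a\le\min\{y,x/b\}$ satisfy $h(a)=\sigma h(b)$. All prime factors of $a$ are at most $y$, and all those of $b$ exceed $y$. Hence the products $ab\le x$ are distinct, and $h(ab)=\sigma$. Since $x/y\ge2y$, we deduce from \eqref{eq:rough} that
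\begin{align*}
|\{n\le x:h(n)=\sigma\}|&\gg\sum_{\substack{b\le x/z\\ b\text{ is $y$-rough}}}\min\{y,x/b\}\\
&\ge\int_z^y|\{b\le x/t:b\text{ is $y$-rough}\}|\,dt
\gg\int_z^y\frac{x\,dt}{t\log y}=\frac x{11}.\qedhere
\end{align*}
\end{proof}

\subsection{Identifying the character}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M_0$ be a large constant. We may assume that $M\ge M_0$, as \eqref{eq:ints} is trivial for smaller $M$. Let $\mc{A}$ consist of the primes $p\le N^c$ other than $N$. It satisfies \eqref{eq:mass} with $\gamma=1/4$, by \eqref{eq:mertens} and $\log2>1/2$. Burgess \cite{Bur} proved that the least primitive root modulo $N$ is $O_\varepsilon(N^{1/4+\varepsilon})$ for every $\varepsilon>0$, so $\mc{A}$ generates $G$. The function $\Phi$ of Proposition \ref{prop:cosets} is then constant on the quadratic residues and on the non-residues. In other words, $\Phi=\sigma\psi$ for a sign $\sigma$ and a real character $\psi$.

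Thus $f(n)\psi(n)=\sigma$ for all but $O(N/M)$ integers $n<N$. Apply Proposition \ref{prop:signs} with $x=N-1$ to any $\pm1$-valued multiplicative $h$ that agrees with $f\psi$ below $N$. As $M$ is large, the first bound forces $\sigma=+1$, which is \eqref{eq:ints}. The minimum in the second bound is then $O(1/M)$, hence less than $1$, and \eqref{eq:primes} follows. Finally, let $p\in\mc{A}$. By \eqref{eq:ints} and \eqref{eq:parseval}, all but $O(N/M)$ classes $n\in G$ satisfy
$$
\psi(p)\psi(n)=F(pn)=g(p)F(n)=g(p)\psi(n).
$$
At least one such class exists, so $g(p)=\psi(p)$.
\end{proof}

\section*{Appendix: Arbitrary exponents $c>0$}
Burgess' theorem served only to show that $\pm\Phi$ is a character. Here we deduce this from the multiplicativity of $f$ instead, by running the argument of Section \ref{sec:signs} within cosets. Implied constants may now depend on $c$.

The P\'olya--Vinogradov inequality \cite[Ch.~23]{Dav} states that the partial sums of a non-principal character modulo $N$ are $O(\sqrt N\log N)$. By orthogonality, if $D$ is a coset of a subgroup of index $j$ in $G$, then
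\begin{equation}\label{eq:PV}
|\{n\le t:n\in D\}|=t/j+O(\sqrt N\log N)\qquad(0<t<N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
We may assume that $M$ is large in terms of $c$. Take $L$ and $\Phi$ from Proposition \ref{prop:cosets} with $\gamma=c$. Since $H$ is cyclic we have $[H:L]\le2$, so $[G:L]\ll1$ by Lemma \ref{lem:words}.

Put $\eta:=1/(250s)$, and let $D$ be a coset of $L$. The multiples of $d$ in $D$ are counted by applying \eqref{eq:PV} to $d^{-1}D$. Lemma \ref{lem:sieve} with $R\asymp\sqrt N\log N$ therefore gives, for $N^{0.505}\le t<N$ and $2\le w\le N^\eta$,
\begin{equation}\label{eq:roughcoset}
|\{b\le t:b\in D,\ b\text{ is $w$-rough}\}|\gg t/\log w.
\end{equation}

Let $\mc{Q}$ be the set of $q<N$ such that $f(q)\Phi(qb)=-\Phi(b)$ for some $b\in G$, and hence for all $b$ in some coset of $L$. If $a<N$ is free, then factoring it into coprime prime powers shows that
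\begin{equation}\label{eq:free}
f(a)\Phi(ab)=\Phi(b)\qquad\text{for all }b\in G.
\end{equation}
It follows that if $a<N$ is marked, then $f(a)\Phi(ab)=-\Phi(b)$ for all $b$ in some coset of $L$.

We claim that $\beta(N^{0.45})<0.1$. Suppose not, take $z\le N^{0.45}$ from Lemma \ref{lem:scale}(b), and put $y:=z^{1.1}$ and $w:=\min\{y,N^\eta\}$. Let $t\in[z,y]$. By the pigeonhole principle, one coset $D_t$ of $L$, which we choose to depend only on $\lfloor t\rfloor$, serves for $\gg t$ marked integers $a\le t$. So for each $b\in D_t$, the quantity $f(a)\Phi(ab)$ takes each sign for $\gg t$ integers $a\le t$. For $b\le N/z$, set
$$
\nu(b):=|\{a\le\min\{y,N/b\}:f(a)f(b)\ne\Phi(ab)\}|.
$$
Then $\nu(b)\gg t$ whenever $t\in[z,y]$, $b\le N/t$ and $b\in D_t$. For fixed $b$, the set of such $t$ thus has measure $O(\nu(b))$. Summing over $b$ and using \eqref{eq:roughcoset}, we obtain
$$
\sum_{\substack{b\le N/z\\ b\text{ is $w$-rough}}}\nu(b)\gg\int_z^y|\{b\le N/t:b\in D_t,\ b\text{ is $w$-rough}\}|\,dt\gg\int_z^y\frac{N\,dt}{t\log w}\ge\frac N{11}.
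$$

Consider the products $n=ab$ counted on the left, which are less than $N$ since $N$ is prime. If $w=y$, they are distinct and $(a,b)=1$. If $w=N^\eta$, then $n$ has at most $1/\eta$ prime factors exceeding $w$, counted with multiplicity, and so arises at most $2^{1/\eta}$ times. In this case $(a,b)=1$ unless $p^2\mid n$ for some $p>w$, which excludes only $O(N^{1-\eta})$ values of $n$. Either way, $f(n)=f(a)f(b)\ne\Phi(n)$ for $\gg N$ integers $n<N$. As $M$ is large, this contradicts Proposition \ref{prop:cosets} and proves the claim.

By \eqref{eq:mertens} we now have $\beta(N^{0.51})\le0.1+\log(51/45)+o(1)<1/4$. By \eqref{eq:union} and \eqref{eq:free}, the subgroup
$$
K:=\{a\in G:\Phi(ab)/\Phi(b)\text{ is independent of }b\in G\}
$$
contains at least three quarters of the integers up to $N^{0.51}$. By \eqref{eq:PV}, this forces $K=G$. Hence $\psi:=\Phi/\Phi(1)$ is a real character, and the second paragraph of the proof of Theorem \ref{thm:main} completes the argument.
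\end{proof}

\begin{thebibliography}{99}
\bibitem{Bur} D.~A. Burgess, \emph{On character sums and primitive roots}, Proc. London Math. Soc. (3) \textbf{12} (1962), 179--192.

\bibitem{Dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Grad. Texts in Math. 74, Springer, 2000.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{The spectrum of multiplicative functions}, Ann. of Math. (2) \textbf{153} (2001), 407--470.

\bibitem{Hall} R.~R. Hall, \emph{Proof of a conjecture of Heath-Brown concerning quadratic residues}, Proc. Edinburgh Math. Soc. (2) \textbf{39} (1996), 581--588.

\bibitem{HT} R.~R. Hall and G. Tenenbaum, \emph{Effective mean value estimates for complex multiplicative functions}, Math. Proc. Cambridge Philos. Soc. \textbf{110} (1991), 337--351.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

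\bibitem{Man} A.~P. Mangerel, \emph{On a rigidity property for quadratic Gauss sums}, arXiv:2502.16014 (2025).

\bibitem{MS} K. Matom\"aki and X. Shao, \emph{When the sieve works II}, J. Reine Angew. Math. \textbf{763} (2020), 1--24.

\bibitem{QRH} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\mathrm{Re}\,s>7/8$}, preprint (September 2026), \url{https://github.com/openai/math}.

\bibitem{RW} O. Ramar\'e and A. Walker, \emph{Products of primes in arithmetic progressions: a footnote in parity breaking}, arXiv:1610.05804 (2016).

\bibitem{Wal} A. Walker, \emph{A multiplicative analogue of Schnirelmann's theorem}, arXiv:1505.03328 (2015).
\end{thebibliography}
\end{document}
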